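\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\widehat{\mathcal J}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Y}{\mathscr Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Expansion of parabolic Riesz flows]{Parabolic $\alpha$-Riesz flows: expansion to all orders as $\alpha\to0$}
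\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded Lipschitz set, the renormalized parabolic $\alpha$-Riesz flows are known to converge, as $\alpha\to0^+$, to the heat flow of the $0$-fractional Laplacian. We prove that they have an expansion to all orders in $\alpha$, in the operator norm of $L^2$. The $N$-th remainder at time $t$ is at most $C^{N+1}N!\,(|\alpha|/t)^N$, and this bound is optimal up to the value of $C$. For $\alpha=-2s<0$ the same series describes the renormalized $s$-fractional heat flows. On general bounded open sets there is no rate of convergence.

We also prove that the expansions of the resolvents and of the eigenvalues are Borel summable on both sides of $\alpha=0$.

\vskip5pt
\noindent\textsc{Keywords:} Riesz potentials; Fractional heat flow; Logarithmic Laplacian; Borel summability
\vskip5pt
\noindent\textsc{AMS subject classifications:} 35R11, 35C20, 47A55, 40G10
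\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Riesz potentials of order $\alpha>0$ and fractional Laplacians of order $2s=-\alpha>0$ belong to a single family of Fourier multipliers, $|\xi|^{-\alpha}$, which passes through the identity at $\alpha=0$. In the whole space this passage can be read off the symbol. On a bounded set $\Omega\subset\R^d$, with zero exterior datum, it is a singular perturbation problem: the operators are compact on one side of $\alpha=0$ and have compact inverse on the other. The subject of this paper is the behaviour, to all orders in $\alpha$, of the associated flows and spectra.

Let us recall what is known. De Luca, Morini, Ponsiglione and Spadaro \cite{DMPS} introduced the parabolic $\alpha$-Riesz flows and studied the renormalized energies
\[
\J^\alpha(u)=\frac{d\omega_d}{\alpha}\|u\|^2_{L^2(\Omega)}-\int_\Omega\int_\Omega\frac{u(x)u(y)}{|x-y|^{d-\alpha}}\ud y\ud x
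\]
on bounded Lipschitz sets. They proved that $\J^\alpha$ $\Gamma$-converges, as $\alpha\to0^+$, to the energy $\J^0$ of the $0$-fractional Laplacian. From this they deduced the convergence of the gradient flows, for convergent initial data with bounded energies \cite[Theorem 4.4]{DMPS}. Crismale, De Luca, Kubin, Ninno and Ponsiglione \cite{CDKNP} had reached the same limit from the $s$-fractional heat flows, as $s\to0^+$. Both results rest on compactness and give no rate.

Up to constants, the limit operator is the logarithmic Laplacian of Chen and Weth \cite{CW}. It gives the first order term in the expansion $\mu_j(s)=1+s\mu_j^{\log}+o(s)$ of the Dirichlet eigenvalues of $(-\Delta)^s$; this was proved in \cite{CW} for $j=1$ and by Feulefack, Jarohs and Weth \cite{FJW} for all $j$. For the first order theory of the Poisson problem see \cite{JSW}. Chen \cite{Chen} expanded $(-\Delta)^su$ and the Riesz potentials of $u$ to every order, for a \emph{fixed} regular function $u$ on $\R^d$. He also pointed out that the higher order expansion of $\mu_1(s)$ was an open problem. We are not aware of an earlier expansion to all orders for the flows, the resolvents or the eigenvalues on a general Lipschitz set.

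We turn to the results. Let $S_\alpha(t)$ be the solution operator of the gradient flow of $\J^\alpha$, where for $\alpha<0$ the functional $\J^\alpha$ is the renormalized Gagliardo energy. The main result, Theorem \ref{thm:flow}, provides operators $U_k(t)$, with $U_0=S_0$, such that
\begin{equation}\label{intro:main}
\Big\|S_\alpha(t)-\sum_{k<N}\alpha^kU_k(t)\Big\|_{L^2(\Omega)\to L^2(\Omega)}\le C^{N+1}N!\,\Big(\frac{|\alpha|}{t}\Big)^N
\end{equation}
for all $N$, all $t\in(0,T]$ and all small $\alpha$ of either sign. Similar bounds hold for all time derivatives. For data with any positive amount of Sobolev regularity the expansion is uniform down to $t=0$. The case $N=1$ already implies \cite[Theorem 4.4]{DMPS}, and shows that the energies converge at positive times with no assumption on the initial energies (Remark \ref{rem:recover}).

The estimate \eqref{intro:main} is sharp: for every $N\ge1$ and every $t$ there is a lower bound of the same form, and the rate of convergence of $S_\alpha(t)$ is exactly $|\alpha|$. Truncating the series at the best index leaves an error of order $e^{-ct/|\alpha|}$, and for the Riesz flows no truncation does better, up to the value of $c$. Some regularity of $\Omega$ is necessary, since on general bounded open sets no rate holds (Theorem \ref{thm:norate}).

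For the stationary problems more is true. In Theorem \ref{thm:borel} we show that the resolvent has a divergent expansion, from which it is nevertheless recovered exactly by Borel summation, for both signs of $\alpha$. The eigenvalues, simple or not, are Borel summable as well. In particular each $\mu_j(s)$ has a complete expansion, which answers the question in \cite{Chen}. Moreover, one formal series determines both $\mu_1(s)$ and the largest eigenvalue of the Riesz potential on $\Omega$, for small orders (Remark \ref{rem:eigen}). This gives a precise meaning, on bounded sets, to the view taken in \cite{DMPS} that Riesz potentials continue fractional Laplacians to negative $s$.

The proofs do not use $\Gamma$-convergence. The geometry enters only through the classical fact that $\chi_\Omega$ is a multiplier of Sobolev spaces of small order \cite{Str,Tri}. We use it in Theorem \ref{thm:dec} to write the generator, completed by an exterior part, as an explicit Fourier multiplier plus a lower order term which is holomorphic in $\alpha$. The other tools are borrowed. Time dependent Fourier weights go back to Foias and Temam \cite{FT}, and frequency cut-offs tuned to a small parameter are used in exponential averaging \cite{Mat}. The distribution of a loss of regularity over many steps is Ovsyannikov's device. For summability we rely on the Nevanlinna--Sokal theorem \cite{Sok}, and multiple eigenvalues are treated by a Rellich type reduction, as in Hunziker and Pillet \cite{HP}.

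Two questions are left open. We do not find the best constant $c$ in the exponential error, and we do not decide whether the series of an individual eigenvalue can converge.

\section{Description of the problem}\label{sec:setting}

Except in Subsection \ref{sub:rough}, $\Omega\subset\R^d$ is a nonempty bounded open set with Lipschitz boundary. We write $\kappa:=d\omega_d=2\pi^{d/2}/\Gamma(d/2)$ for the area of the unit sphere. Functions are complex valued, and $L^2(\Omega)$ is identified with a subspace of $L^2=L^2(\R^d)$ through extension by zero. We denote by $\|\cdot\|$ the $L^2$ norm and the corresponding operator norm, and by $\hat u$ the unitary Fourier transform. Constants may always depend on $d$ and $\Omega$.

For $\alpha\in(-1,1)$ and $u\in L^2(\Omega)$ let
\begin{equation}\label{energy}
\J^\alpha(u):=\frac12\iint_{|x-y|\le1}\frac{|u(x)-u(y)|^2}{|x-y|^{d-\alpha}}\ud y\ud x-\iint_{|x-y|>1}\frac{u(x)\overline{u(y)}}{|x-y|^{d-\alpha}}\ud y\ud x\,.
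\end{equation}
This quadratic form is densely defined, bounded from below by $-|\Omega|\|u\|^2$, and lower semicontinuous. Let $A_\alpha$ be the associated self-adjoint operator on $L^2(\Omega)$. The gradient flow of $\J^\alpha$ is the equation $u_t=-2A_\alpha u$, with solution operator
\[
S_\alpha(t):=e^{-2tA_\alpha}.
\]
For $\alpha>0$, expanding the square in \eqref{energy} gives
\begin{equation}\label{riesz}
A_\alpha=\frac\kappa\alpha-\cK_\alpha\,,\qquad \cK_\alpha u(x):=\int_\Omega\frac{u(y)}{|x-y|^{d-\alpha}}\ud y\quad(x\in\Omega),
\end{equation}
and $\cK_\alpha$ is compact. Thus $S_\alpha$ and $S_0$ are the flows of \cite[Theorem 4.4]{DMPS}, and $2A_0$ is the $0$-fractional Laplacian. For $\alpha=-2s<0$ we have $\J^\alpha(u)=\frac12[u]_s^2-\frac{\kappa}{2s}\|u\|^2$, where $[\,\cdot\,]_s$ is the Gagliardo seminorm in $\R^d$.

For complex $z$ with $|z|<1$ and $\xi\neq0$ set
\[
\nu(z):=2^z\,\frac{\Gamma(1+\frac z2)\Gamma(\frac d2)}{\Gamma(\frac{d-z}2)}\,,\qquad a_z(\xi):=\frac\kappa z\big(1-\nu(z)|\xi|^{-z}\big).
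\]
Since $\nu(0)=1$, the symbol $a_z$ is holomorphic in $z$, with $a_0(\xi)=\kappa(\log|\xi|-\nu'(0))$. We have
\begin{equation}\label{fourier}
\J^\alpha(u)=\int_{\R^d}a_\alpha(\xi)|\hat u(\xi)|^2\ud\xi\qquad\text{for all }u\in L^2(\Omega).
\end{equation}
For $\alpha\ne0$ this is the usual Fourier representation of the Riesz energy or of the Gagliardo seminorm. The case $\alpha=0$ follows as $\alpha\to0^+$, by monotone and dominated convergence. As $a_0(\xi)\to+\infty$ for $|\xi|\to\infty$, bounded subsets of $L^2(\Omega)$ on which $\J^0$ is bounded are relatively compact. Hence $A_0$ has compact resolvent. So far the regularity of $\partial\Omega$ has played no role.

Let $L\ge0$ be the Fourier multiplier with symbol $\max\{\log|\xi|,0\}$, and let $L_K:=\min\{L,K\}$ for $0<K\le\infty$. We equip $H^\rho=H^\rho(\R^d)$ with the norm $\|u\|_\rho:=\|e^{\rho L}u\|$, and for $\rho\ge0$ we put $X^\rho:=H^\rho\cap L^2(\Omega)$. For $x\ge0$ let
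\begin{equation}\label{mz}
m_z(x):=\int_0^xe^{-zy}\ud y\,,\qquad\text{so that}\qquad e^{-zx}=1-z\,m_z(x).
\end{equation}
Let $P$ be the multiplication by $\chi_\Omega$, and $Q:=I-P$. For a bounded Lipschitz set, $P$ is bounded on $H^\rho$ whenever $|\rho|<\frac12$, see \cite{Str,Tri}. We fix $\sigma:=\frac1{10}$. By interpolation,
\begin{equation}\label{mult}
\|Pu\|_\rho\le C\|u\|_\rho\qquad\text{for all }|\rho|\le4\sigma.
\end{equation}
No other property of $\partial\Omega$ will be used, and any smaller $\sigma>0$ would do.

For $|z|\le\sigma$ we have $|a_z(\xi)|\le C(1+\log|\xi|)|\xi|^{|z|}$ if $|\xi|\ge1$, and $|a_z(\xi)|\le C|\xi|^{-1/4}$ if $|\xi|<1$. Since $\|\hat u\|_{L^\infty}\le C\|u\|$ for $u\in L^2(\Omega)$, it follows that
\begin{equation}\label{symb}
\|Pa_z(D)u\|_{\gamma-\delta}\le C\|(1+L)u\|_\gamma\qquad\text{for }u\in L^2(\Omega),\quad|z|\le\delta\le\gamma\le\sigma.
\end{equation}

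All our expansions will be derived from the next lemma. It is a form of the standard principle that exponentially good approximation on shrinking discs yields a Gevrey expansion.

\begin{lemma}\label{lem:gevrey}
Let $\Y$ be a Banach space, let $\Lambda\subset\C\setminus\{0\}$, let $r,b>0$, and set $\D_n:=\{|z|<r/n\}$. Let $f:\Lambda\to\Y$, and let $f_n:\D_n\to\Y$ be holomorphic for $n\ge1$. Assume that $\|f\|_\Y\le b$ on $\Lambda$, that $\|f_1\|_\Y\le b$ on $\D_1$, and that for all $n\ge1$
\[
\|f_{n+1}-f_n\|_\Y\le be^{-n}\ \text{ on }\D_{n+1},\qquad\|f-f_n\|_\Y\le be^{-n}\ \text{ on }\Lambda\cap(\D_n\setminus\D_{n+1}).
\]
Then the limits $c_k:=\lim_nf_n^{(k)}(0)/k!$ exist, and
\[
\Big\|f(z)-\sum_{k<N}c_kz^k\Big\|_\Y\le10\,b\,N!\,\Big(\frac{4|z|}r\Big)^N\qquad\text{for all }z\in\Lambda,\ N\ge0.
\]
\end{lemma}

\begin{proof}
Put $f_0:=0$ and $g_n:=f_n-f_{n-1}$, so that $\|g_n\|_\Y\le be^{1-n}$ on $\D_n$. The Taylor coefficients of $g_n$ satisfy $\|g_{n,k}\|_\Y\le be^{1-n}(n/r)^k$. Hence the series $c_k=\sum_ng_{n,k}$ converges.

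Fix $z\in\Lambda$, set $q_n:=n|z|/r$, and let $n_0\ge0$ be the largest integer with $q_{n_0}<1$. Then
\[
f(z)-\sum_{k<N}c_kz^k=(f-f_{n_0})(z)+\sum_{n\le n_0}\Big(g_n(z)-\sum_{k<N}g_{n,k}z^k\Big)-\sum_{n>n_0}\sum_{k<N}g_{n,k}z^k.
\]
The first term has norm at most $be^{-n_0}q_{n_0+1}^N$. The function in brackets is bounded by $(N+1)be^{1-n}$ on $\D_n$ and vanishes to order $N$ at the origin. By the Schwarz lemma its norm at $z$ is at most $(N+1)be^{1-n}q_n^N$. For $n>n_0$ we have $q_n\ge1$, so the inner sum in the last term obeys the same bound. The total is therefore at most
\[
(N+2)\,b\,\Big(\frac{|z|}r\Big)^N\sum_{n\ge1}e^{1-n}n^N.
\]
We conclude using $n^N\le2^NN!\,e^{n/2}$, $\sum_{n\ge1}e^{1-n/2}<5$ and $N+2\le2^{N+1}$.
\end{proof}

\section{Decomposition of the operators $A_\alpha$ near $\alpha=0$}\label{sec:dec}

In this section we realize $A_\alpha/\kappa$ as a direct summand of an operator on $L^2(\R^d)$ which differs from $m_\alpha(L)$ by a lower order term. The construction also defines $A_z$ for complex $z$.

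\begin{theorem}\label{thm:dec}
There exist $M\ge1$ and bounded operators $W_z$ on $L^2$, for $|z|\le\sigma$, such that the following holds with $\alpha_0:=\min\{\frac\sigma2,\frac1{4M}\}$.
\begin{itemize}
\item[(i)] (Holomorphy) We have $W_z^*=W_{\bar z}$. The operators $W(z,w):=e^{wL}W_ze^{-wL}$ extend to bounded operators on $L^2$, of norm at most $M/2$, for $|z|\le\sigma$ and $|w|\le2\sigma$. They depend holomorphically on $(z,w)$.
\item[(ii)] (Extended generator) For $|z|\le\alpha_0$ let $V_z:=W(z,-z/2)$ and
\[
\cH_z:=m_z(L)+V_ze^{-zL}=m_z(L)+e^{-zL/2}W_ze^{-zL/2},\qquad\dom\cH_z:=\dom m_z(L).
\]
Then $\cH_z$ is closed, has $H^\sigma$ as a core, and commutes with $P$. It is self-adjoint for real $z$.
\item[(iii)] (Identification) The part $A_z$ of $\kappa\cH_z$ in $L^2(\Omega)$ satisfies
\begin{equation}\label{Az}
A_zu=Pa_z(D)u\qquad\text{for }u\in X^\rho,\quad|z|<\rho\le\sigma.
\end{equation}
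For real $z$ it coincides with the operator defined in Section \ref{sec:setting}.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Proof of (i).} By \eqref{mult}, the operators $P(w):=e^{wL}Pe^{-wL}$ and $Q(w):=I-P(w)$ are uniformly bounded projections on $L^2$ for $|w|<4\sigma$. They are holomorphic in norm, because their matrix elements between functions with compactly supported Fourier transform are holomorphic.

Again by \eqref{mult}, the functions $e_\xi(x):=\chi_\Omega(x)e^{i\xi\cdot x}$ depend continuously on $\xi$ as elements of $H^{4\sigma}$. Therefore
\[
B_z:=(2\pi)^{-d}\int_{|\xi|<1}\big(|\xi|^{-z}-1\big)\langle\,\cdot\,,e_\xi\rangle\,e_\xi\ud\xi
\]
is holomorphic for $|z|<2\sigma$, with values in $\cL(H^{-4\sigma},H^{4\sigma})$. By construction $B_0=0$ and $P|D|^{-z}P=Pe^{-zL}P+B_z$. For $|z|<2\sigma$ and $|w|<3\sigma$ define
\[
G(z,w):=\nu(z)\Big[P(w+\tfrac z2)P(w-\tfrac z2)+e^{(w+\frac z2)L}B_ze^{(\frac z2-w)L}\Big]+Q(w+\tfrac z2)Q(w-\tfrac z2).
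\]
This is a holomorphic family of bounded operators on $L^2$. It satisfies $G(z,w)=e^{wL}G(z,0)e^{-wL}$ and, since $P(w)^*=P(-\bar w)$, also $G(z,0)^*=G(\bar z,0)$. The purpose of the last summand is that
\[
G(0,w)=P(w)^2+Q(w)^2=I.
\]
Hence $W(z,w):=(I-G(z,w))/z$ is holomorphic across $z=0$. Statement (i) follows with $W_z:=W(z,0)$ and $M$ large enough.

{\it Proof of (ii).} By \eqref{mz} we have $V_ze^{-zL}=V_z-zV_zm_z(L)$, and $\|zV_z\|\le\frac18$. So $\cH_z$ and $m_z(L)$ have equivalent graph norms. It follows that $\cH_z$ is closed and that $H^\sigma$ is a core. For real $z$ the operator is symmetric, hence self-adjoint by the Kato--Rellich theorem.

Let $|z|<\rho\le\sigma$ and $u\in H^\rho$. By \eqref{mz} and the definition of $G$,
\begin{equation}\label{block}
z\cH_zu=u-G(z,-\tfrac z2)e^{-zL}u=u-\nu(z)P|D|^{-z}Pu-Qe^{-zL}Qu.
\end{equation}
This gives $\cH_zPu=P\cH_zu$ for $z\ne0$. The same identity holds at $z=0$, because $z\mapsto\cH_zv$ is continuous near $0$ for every $v\in H^\rho$. It extends from the core to the whole domain.

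{\it Proof of (iii).} Formula \eqref{Az} follows from \eqref{block} for $z\neq0$, and by continuity for $z=0$. For real $\alpha$, the part of $\kappa\cH_\alpha$ in $L^2(\Omega)$ is self-adjoint, with core $PH^\sigma=X^\sigma$. By \eqref{fourier} and \eqref{Az}, it agrees on this core with the self-adjoint operator associated with $\J^\alpha$. The two operators are therefore equal.
\end{proof}

From now on $M$ and $\alpha_0$ are fixed. We shall need the bound in (i) also for truncated weights:
\begin{equation}\label{trunc}
\|e^{\gamma L_K}W_ze^{-\gamma L_K}\|\le M\qquad\text{for }|z|\le\sigma,\quad0\le\gamma\le2\sigma,\quad0<K<\infty.
\end{equation}
To see this, write $u=u'+u''$ with $u':=\chi_{\{L\le K\}}u$. Then
\[
\|e^{\gamma L_K}W_zu\|\le\|e^{\gamma L}W_zu'\|+e^{\gamma K}\|W_zu''\|\le\tfrac M2\big(\|e^{\gamma L}u'\|+e^{\gamma K}\|u''\|\big)\le M\|e^{\gamma L_K}u\|.
\]
A first consequence is global Sobolev regularity for the limit operator.

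\begin{lemma}\label{lem:reg}
Let $\rho\in[0,\sigma]$, $\zeta\in\C$ and $u\in\dom A_0$. If $g:=(A_0-\zeta)u\in X^\rho$, then
\[
\|(1+L)u\|_\rho\le C(\|g\|_\rho+\|u\|),
\]
with $C$ independent of $\rho$ and locally bounded in $\zeta$. In particular, the eigenfunctions of $A_0$ belong to $X^\sigma$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:dec}, $u\in\dom L$ and $Lu=\kappa^{-1}(g+\zeta u)-W_0u$. Set $v:=e^{\rho L_K}u$ with $K<\infty$, and $b:=1+M+|\zeta|/\kappa$. By \eqref{trunc},
\[
\|(1+L)v\|\le\kappa^{-1}\|g\|_\rho+b\|v\|.
\]
Splitting the frequencies at $L=2b$ gives $\|v\|\le e^{2b\sigma}\|u\|+\frac1{2b}\|(1+L)v\|$. We absorb the last term and let $K\to\infty$.
\end{proof}

\section{Borel summability of resolvents and eigenvalues as $\alpha\to0$}\label{sec:borel}

For $R\ge1/\alpha_0$ let
\[
\cN_R:=\{z\in\C\setminus\{0\}:\ |\re(1/z)|>R\}.
\]
This set consists of two open discs of diameter $1/R$, tangent to the imaginary axis at the origin. We call a Banach space valued function $f$ \emph{summable} if it is holomorphic on some $\cN_R$ and there are coefficients $c_k$ and a constant $C$ such that
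\begin{equation}\label{summable}
\Big\|f(z)-\sum_{k<N}c_kz^k\Big\|\le C^{N+1}N!\,|z|^N\qquad\text{for all }z\in\cN_R,\ N\ge0.
\end{equation}
The coefficients are required to be the same on both discs. We write $f(0):=c_0$.

The name comes from the Nevanlinna--Sokal theorem \cite{Sok}. Applied to $f(z)$ and $f(-z)$, it states the following. If $f$ is scalar and summable, then $\mathcal Bf(y):=\sum_kc_ky^k/k!$ converges near $0$, extends analytically along the real axis with at most exponential growth, and
\begin{equation}\label{borelsum}
f(\alpha)=\int_0^\infty e^{-y}\,\mathcal Bf(\alpha y)\ud y\qquad\text{for all small real }\alpha.
\end{equation}
In particular, a summable function whose coefficients all vanish is identically zero. By composing with linear functionals, this last statement extends to vector valued functions.

\begin{theorem}\label{thm:borel}
Let $\rho\in(0,\sigma]$, and let $Z$ be a compact subset of the resolvent set of $A_0$.
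\begin{itemize}
\item[(i)] (Resolvents) For $\zeta\in Z$, the function $z\mapsto(A_z-\zeta)^{-1}$ is summable with values in $\cL(X^\rho,L^2(\Omega))$, with constants $R$ and $C$ independent of $\zeta$.
\item[(ii)] (Divergence) For every $\zeta\in Z$, the corresponding power series has radius of convergence zero in $\cL(X^\rho,L^2(\Omega))$.
\item[(iii)] (Eigenvalues) Let $\lambda$ be an eigenvalue of $A_0$ of multiplicity $p$. There are $p$ scalar summable functions, equal to $\lambda$ at the origin, whose values at each small real $\alpha$ are the points of the spectrum of $A_\alpha$ near $\lambda$, counted with multiplicity.
\end{itemize}
\end{theorem}

The proof requires two lemmas. The first one explains the shape of $\cN_R$.

\begin{lemma}\label{lem:res}
For $R$ large, $(A_z-\zeta)^{-1}$ exists as a bounded operator on $L^2(\Omega)$ for all $z\in\cN_R$ and $\zeta\in Z$, and it is holomorphic in $z$. Moreover,
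\[
\lim_{R\to\infty}\ \sup_{z\in\cN_R,\ \zeta\in Z}\|(A_z-\zeta)^{-1}-(A_0-\zeta)^{-1}\|=0.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{lowerm}
|m_z(x)|\ge\tfrac14\min\{x,R\}\qquad\text{for }x\ge0,\ z\in\cN_R.
\end{equation}
If $0<|z|x\le1$, then $|m_z(x)-x|\le\int_0^x(e^{y/x}-1)\ud y=(e-2)x$, so $|m_z(x)|\ge x/4$. If $|z|x\ge1$, then, with $a:=\re z$,
\[
|m_z(x)|\ge\frac{|1-e^{-ax}|}{|z|}\ge\frac{1-e^{-|a|/|z|}}{|z|}\ge\frac{|a|}{2|z|^2}>\frac R2.
\]
This proves \eqref{lowerm}.

In the rest of the proof, limits are taken as $R\to\infty$, uniformly in $z\in\cN_R$. We have $m_z(x)\to x$ locally uniformly in $x$. Together with \eqref{lowerm}, this shows that $\psi_z:=1/(m_z+M)$ is well defined for large $R$ and tends to $\psi_0$ uniformly on $[0,\infty)$. Thus $\psi_z(L)$ is bounded, is holomorphic in $z$, and maps $L^2$ bijectively onto $\dom\cH_z$. By \eqref{mz},
\[
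(\cH_z+M)\psi_z(L)=I+V_z\big((1+zM)\psi_z(L)-z\big)\longrightarrow I+W_0(L+M)^{-1}
\]
in norm. The limit is invertible, since $\|W_0\|\le M/2$. Hence $(\cH_z+M)^{-1}$ exists, is holomorphic, and tends to $(\cH_0+M)^{-1}$ in norm. Since $\cH_z$ commutes with $P$, the same holds for $T_z:=(A_z+\kappa M)^{-1}$. The lemma now follows from the identity $(A_z-\zeta)T_z=I-(\zeta+\kappa M)T_z$, whose right-hand side is invertible at $z=0$, uniformly in $\zeta\in Z$.
\end{proof}

The second lemma records two well known stability properties.

\begin{lemma}\label{lem:alg}
Let $f$ be summable, with values in a finite dimensional space. If $\Phi$ is holomorphic near $f(0)$, then $\Phi\circ f$ is summable. If $f(0)=0$, then $f(z)/z$ is summable.
\end{lemma}

\begin{proof}
The second claim follows from $(N+1)!\le2^NN!$. For the first one, note that \eqref{summable} gives $\|c_k\|\le C^{k+1}k!$. Let $p_n(z):=\sum_{k<n}c_kz^k$. For $|z|<r/n$ we have $\|c_kz^k\|\le C(Cr)^k$ for all $k\le n$, and $\|f(z)-p_n(z)\|\le C(Cr)^n$ if also $z\in\cN_R$. Take $r\le1/(eC)$ small and $R$ large. Then $f$ on $\cN_R$, and each $p_n$ on $\D_n$, take values in a fixed ball on which $\Phi$ is bounded and Lipschitz. Lemma \ref{lem:gevrey} applies with $f_n:=\Phi\circ p_n$.
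\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Write $\cR_z:=(A_z-\zeta)^{-1}$.

{\it Proof of (i).} The claim becomes stronger as $\rho$ decreases, so we may assume $\rho\le\alpha_0$. Set
\[
Y_z:=P\big(a_0(D)-a_z(D)\big)\cR_0.
\]
Let $0<\delta\le\gamma\le\rho$. By Lemma \ref{lem:reg} and \eqref{symb}, on the disc $|z|<\delta$ the function $Y_z$ is holomorphic with values in $\cL(X^\gamma,X^{\gamma-\delta})$. It is bounded there by a constant $C_0\ge1$ independent of $\gamma$, $\delta$ and $\zeta\in Z$. Since $Y_0=0$, the Schwarz lemma improves the bound to $C_0|z|/\delta$. We use this $n$ times with $\delta=\rho/n$. With $r:=\rho/(eC_0)$ we obtain
\begin{equation}\label{Yn}
\|Y_z^n\|_{X^\rho\to L^2}\le\Big(\frac{C_0n|z|}\rho\Big)^n\le e^{-n}\qquad\text{for }z\in\D_n.
\end{equation}
Let $f_n(z):=\cR_0\sum_{j<n}Y_z^j$ for $z\in\D_n$. This operator maps $X^\rho$ into $X^{\rho/n}$, and $|z|<\rho/n$. So \eqref{Az} applies and gives $(A_z-\zeta)f_n(z)=I-Y_z^n$. Hence
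\[
f_{n+1}-f_n=\cR_0Y_z^n\ \text{ on }\D_{n+1},\qquad\cR_z-f_n=\cR_zY_z^n\ \text{ on }\cN_R\cap\D_n.
\]
By Lemma \ref{lem:res}, $\|\cR_z\|$ is bounded on $\cN_R$ for large $R$. The claim follows from \eqref{Yn} and Lemma \ref{lem:gevrey} with $\Lambda=\cN_R$.

{\it Proof of (ii).} Suppose that the series converges near $0$, with sum $F(z)$. Then $\cR_z-F(z)$ is summable with zero coefficients, so it vanishes on some $\cN_R$. For $u\in C_c^\infty(\Omega)$, the function $z\mapsto(A_z-\zeta)u\in X^\rho$ is holomorphic for $|z|<\alpha_0$. By analytic continuation, $F(z)(A_z-\zeta)u=u$ on a full disc around $0$. Thus there are $C,\delta>0$ such that
\begin{equation}\label{false}
\|u\|\le C\|(A_z-\zeta)u\|_\rho\qquad\text{for all }u\in C_c^\infty(\Omega),\ |z|<\delta.
\end{equation}
Let $|\xi_0|=e^\ell$ with $\ell\to\infty$. For $z=w/\ell\ne0$, the equation $a_z(\xi_0)=\zeta$ reads
\[
1-\nu(w/\ell)e^{-w}-\frac{\zeta w}{\kappa\ell}=0.
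\]
By Hurwitz's theorem it has a solution $w$ tending to $2\pi i$. For the corresponding $z$ we have $z\to0$ and $|\xi_0|^{|z|}\le C$, so that $|\nabla a_z(\xi)|\le C/|\xi_0|$ for $|\xi-\xi_0|\le|\xi_0|/2$. Take $u(x):=\eta(x)e^{i\xi_0\cdot x}$, with a fixed nonzero $\eta\in C_c^\infty(\Omega)$. Since $\hat\eta$ decays rapidly, \eqref{mult} gives
\[
\|(A_z-\zeta)u\|_\rho\le C\big\|\big(a_z(D)-a_z(\xi_0)\big)u\big\|_\rho\le C|\xi_0|^{\rho-1}\longrightarrow0.
\]
This contradicts \eqref{false}.

{\it Proof of (iii).} We first describe a reduction step. Let $\sT(z)$ be either $A_z$, or a summable matrix function which is Hermitian for real $z$. Let $\phi_1,\dots,\phi_p$ be an orthonormal basis of an eigenspace of $\sT(0)$. Integrating over a small circle around the eigenvalue, define the $p\times p$ matrices
\[
g_q(z)_{jk}:=\frac1{2\pi i}\oint\zeta^q\,\big\langle(\zeta-\sT(z))^{-1}\phi_k,\phi_j\big\rangle\ud\zeta\,,\qquad q=0,1.
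\]
They are summable. For $\sT(z)=A_z$ this follows from (i), since $\phi_k\in X^\sigma$ by Lemma \ref{lem:reg}; for matrices it follows from Lemma \ref{lem:alg}. As $g_0(0)=I$, the matrix $g_0^{-1/2}g_1g_0^{-1/2}$ is summable too.

Let $z$ be real and small. The spectral projection $\Pi_z$ of $\sT(z)$ associated with the circle is close in norm to $\Pi_0$; for $A_z$ this is Lemma \ref{lem:res}. So the vectors $\Pi_z\phi_k$ form a basis of its range. In this basis $g_0$ is the Gram matrix and $g_1$ is the matrix of the quadratic form of $\sT(z)$. Therefore $g_0^{-1/2}g_1g_0^{-1/2}$ is Hermitian, and its eigenvalues are those of $\sT(z)$ inside the circle.

After one application of this step to $A_z$, it remains to prove the following: the eigenvalues of a summable $p\times p$ matrix $\sT(z)$, Hermitian for real $z$, are given for small real $z$ by $p$ summable functions. We argue by induction on $p$. If all the coefficients of $\sT-\frac1p(\tr\sT)I$ vanish, then this matrix is zero and we are done; this covers $p=1$. Otherwise, by Lemma \ref{lem:alg},
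\[
\sT(z)=\tfrac1p(\tr\sT(z))I+z^k\,\widetilde\sT(z)
\]
for some $k\ge0$, where $\widetilde\sT$ is summable, Hermitian for real $z$, and $\widetilde\sT(0)$ is nonzero and traceless. Then $\widetilde\sT(0)$ has at least two distinct eigenvalues. The reduction step, applied to each of its eigenspaces, yields matrices of size less than $p$, to which the induction hypothesis applies.
\end{proof}

\begin{remark}\label{rem:eigen}
Let $\lambda_j(\alpha)$ be the $j$-th min-max value of $\J^\alpha$. By Lemma \ref{lem:res} and the uniform lower bound on $\J^\alpha$, it is an eigenvalue for small $\alpha$, and it tends to $\lambda_j(0)$. Two different functions in Theorem \ref{thm:borel}(iii) have different series, so they do not cross for small $\alpha$ of a fixed sign. Hence, on each side of $0$, $\lambda_j$ is the Borel sum \eqref{borelsum} of its asymptotic series. If $\lambda_j(0)$ is simple, as it is for $j=1$ (see \cite{CW,FJW}), the two series coincide.

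The $j$-th largest eigenvalue of $\cK_\alpha$ is $\frac\kappa\alpha-\lambda_j(\alpha)$. The $j$-th Dirichlet eigenvalue of the operator $(-\Delta)^s$, with symbol $|\xi|^{2s}$, is
\[
\mu_j(s)=\frac{1}{\nu(-2s)}\Big(1+\frac{2s}\kappa\lambda_j(-2s)\Big).
\]
So $\mu_j$ has a complete, Borel summable expansion as $s\to0^+$. Suppose that $\lambda_j(0)$ is simple, and let $\phi_\alpha\to\phi$ be normalized eigenfunctions. The identity $(\lambda_j(\alpha)-\lambda_j(0))\langle\phi_\alpha,\phi\rangle=\langle\phi_\alpha,(A_\alpha-A_0)\phi\rangle$ identifies the linear coefficient of $\lambda_j$, and gives $\lambda_j(\alpha)=\J^\alpha(\phi)+O(\alpha^2)$. Therefore
\[
\mu_j(s)=1+2s\int_{\R^d}\log|\xi|\,|\hat\phi|^2\ud\xi+2s^2\int_{\R^d}\log^2|\xi|\,|\hat\phi|^2\ud\xi+O(s^3).
\]
\end{remark}

\section{Expansion of the $\alpha$-Riesz flows}\label{sec:flow}

\subsection{The expansion as $\alpha\to0$ and its optimality}

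For $\varphi\in X^\sigma$, the function $z\mapsto A_z\varphi=Pa_z(D)\varphi\in L^2(\Omega)$ is holomorphic near $0$. We write its Taylor series as $\sum_jz^jA^{(j)}\varphi$. Then $A^{(0)}=A_0$, and $A^{(j)}$ is the compression to $\Omega$ of a polynomial of degree $j+1$ in $\log|D|$. It is thus a combination of the higher order logarithmic Laplacians of \cite{Chen}.

\begin{theorem}\label{thm:flow}
There exist compact operators $U_k(t)$ on $L^2(\Omega)$, for $k\ge0$ and $t>0$, analytic in $t$ and with $U_0=S_0$, such that the remainders
\[
\cE_N(\alpha,t):=S_\alpha(t)-\sum_{k<N}\alpha^kU_k(t)
\]
have the following properties. Here $T>0$ is arbitrary, and $C$ depends only on $d$, $\Omega$ and $T$.
\begin{itemize}
\item[(i)] (Upper bound) For all integers $N,j\ge0$ and all $|\alpha|\le\alpha_0$, $t\in(0,T]$, $\rho\in[0,\sigma]$, $u\in X^\rho$,
\begin{equation}\label{upper}
\|\partial_t^j\cE_N(\alpha,t)u\|\le j!\,\Big(\frac2t\Big)^j\,C^{N+1}N!\,\Big(\frac{|\alpha|}{t+\rho}\Big)^N\|u\|_\rho\,.
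\end{equation}
\item[(ii)] (Correctors) Let $u\in X^\rho$ with $\rho>0$. The functions $u_k(t):=U_k(t)u$ are recursively determined by
\begin{equation}\label{hier}
\langle u_k(t),\varphi\rangle=\delta_{k0}\langle u,\varphi\rangle-2\sum_{j=0}^k\int_0^t\langle u_{k-j}(s),A^{(j)}\varphi\rangle\ud s\qquad\text{for all }\varphi\in X^\sigma.
\end{equation}
\item[(iii)] (Lower bound) For all $N\ge1$ and $t\in(0,T]$,
\begin{equation}\label{lower}
\sup_{0<\alpha\le\alpha_0}\frac{\|\cE_N(\alpha,t)\|}{\alpha^N}\ge\frac{N!}{C^Nt^N}\,.
\end{equation}
Moreover, $\lim_{\alpha\to0}|\alpha|^{-1}\|S_\alpha(t)-S_0(t)\|=\|U_1(t)\|>0$ for every $t>0$.
\end{itemize}
\end{theorem}

To prove the theorem we freeze the symbols above a given frequency. For $|z|\le\alpha_0$ and $0<K\le\infty$ let
\[
\cH_{z,K}:=m_z(L_K)+e^{-zL_K/2}\,W_z\,e^{-zL_K/2},
\]
so that $\cH_{z,\infty}=\cH_z$. We call the pair $(z,K)$ \emph{admissible} if either $K<\infty$ and $K|\im z|\le\frac12$, or $K=\infty$ and $z>0$. In both cases $\cH_{z,K}$ is bounded and $\cH_{z,K}^*=\cH_{\bar z,K}$. For finite $K$ the dependence on $z$ is holomorphic.

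By \eqref{mz} and the choice of $\alpha_0$,
\begin{equation}\label{absorb}
Me^{-ax}\le M+\tfrac14m_a(x)\qquad\text{for }x\ge0,\ a\in[-\alpha_0,\alpha_0].
\end{equation}
In particular $\cH_{\alpha,K}\ge-M$ for real $\alpha$ and all $K\le\infty$. We work with complex times, and set
\[
T':=3\kappa T,\qquad\Sigma:=\{t\in\C:\ 0<|t|\le T',\ |\arg t|\le\tfrac\pi6\},\qquad\theta:=\min\Big\{\frac18,\frac\sigma{T'}\Big\}.
\]

\begin{lemma}\label{lem:smooth}
Let $(z,K')$ be admissible and $a:=\re z$. Let $0<K\le K'$ be finite, with $aK\le\frac12$. Then, for $t\in\Sigma$, $\rho\in[0,\sigma]$ and $u\in H^\rho$,
\begin{align}
\|e^{(\rho+\theta|t|)L_K}e^{-t\cH_{z,K'}}u\|&\le e^{MT'}\|u\|_\rho\,,\label{smooth}\\
\|(e^{-t\cH_{z,K'}}-e^{-t\cH_{z,K}})u\|&\le C\,|t|\,\big(1+m_a(K')\big)\,e^{-\theta(\rho+|t|)K/2}\,\|u\|_\rho\,,\label{compare}
\end{align}
where $C$ depends only on $M$ and $T'$.
\end{lemma}

\begin{proof}
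Write $t=|t|e^{i\vartheta}$, $E:=e^{-zL_K/2}$ and $E':=e^{-zL_{K'}/2}$. For $0\le s\le|t|$ let
\[
v(s):=e^{(\rho+\theta s)L_K}\exp(-se^{i\vartheta}\cH_{z,K'})u.
\]
Since $\rho+\theta s\le2\sigma$, estimate \eqref{trunc} shows that
\[
\dot v=\theta L_Kv-e^{i\vartheta}\big(m_z(L_{K'})+E'\,\widetilde W(s)\,E'\big)v\qquad\text{with }\|\widetilde W(s)\|\le M.
\]
By admissibility, and since $\cos(\frac\pi6+\frac12)>\frac12$, for $0\le x\le K'$ we have
\[
\re\big(e^{i\vartheta}m_z(x)\big)=\int_0^xe^{-ay}\cos(\vartheta-y\im z)\ud y\ge\tfrac12m_a(x).
\]
By \eqref{absorb},
\[
|\langle E'\widetilde WE'v,v\rangle|\le M\langle e^{-aL_{K'}}v,v\rangle\le M\|v\|^2+\tfrac14\langle m_a(L_{K'})v,v\rangle.
\]
Finally, $aK\le\frac12$ implies $m_a(L_{K'})\ge m_a(L_K)\ge\frac12L_K$. Altogether,
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|v\|^2\le\Big(\theta-\frac18\Big)\langle L_Kv,v\rangle+M\|v\|^2\le M\|v\|^2,
\]
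and \eqref{smooth} follows.

For \eqref{compare}, let $\Pi:=\chi_{\{L>K\}}$ and $\beta:=1+m_a(K')$. We have
\[
\Delta_z:=\cH_{z,K'}-\cH_{z,K}=\big(m_z(L_{K'})-m_z(L_K)\big)\Pi+(E'-E)\Pi W_zE'+EW_z(E'-E)\Pi.
\]
The quantities $\|m_z(L_{K'})-m_z(L_K)\|$, $\|E\|^2$ and $\|E'\|^2$ are at most $\beta$, and $\|\Pi h\|\le e^{-\gamma K}\|e^{\gamma L_K}h\|$. Using \eqref{trunc} for the middle term, we get
\begin{equation}\label{Delta}
\|\Delta_zh\|\le(1+4M)\,\beta\,e^{-\gamma K}\|e^{\gamma L_K}h\|\qquad\text{for }h\in L^2,\ 0\le\gamma\le2\sigma.
\end{equation}
By Duhamel's formula, the left-hand side of \eqref{compare} is at most $\int_0^{|t|}J(s)\ud s$, where
\[
J(s):=\big\|\exp\big(-(|t|-s)e^{i\vartheta}\cH_{z,K'}\big)\,\Delta_z\,\exp\big(-se^{i\vartheta}\cH_{z,K}\big)u\big\|.
\]
The pair $(z,K)$ is admissible too, so both exponentials have norm at most $e^{MT'}$ by \eqref{smooth}. We estimate $J$ in two ways. First, \eqref{Delta} with $\gamma=\rho+\theta s$, and \eqref{smooth} for $\cH_{z,K}$, give
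\[
J(s)\le C\beta\,e^{-(\rho+\theta s)K}\|u\|_\rho\,.
\]
Second, the adjoint of the product of the first two factors in $J$ is $\Delta_{\bar z}\exp(-(|t|-s)e^{-i\vartheta}\cH_{\bar z,K'})$. We bound it by \eqref{Delta} with $\gamma=\theta(|t|-s)$ and by \eqref{smooth} with $\rho=0$, both applied to $\bar z$. This gives
\[
J(s)\le C\beta\,e^{-\theta(|t|-s)K}\|u\|.
\]
Taking the geometric mean, $J(s)\le C\beta e^{-(\rho+\theta|t|)K/2}\|u\|_\rho$. Since $\theta\le1$, this proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
{\it Proof of (i).} Fix $t\in\Sigma$ and $\rho\in[0,\sigma]$, and set
\[
\tau:=\rho+|t|,\qquad K_n:=\frac{8n}{\theta\tau}\,,\qquad r:=\frac{\alpha_0}{K_1}=\frac{\alpha_0\theta\tau}8.
\]
Then $r<\alpha_0$, because $\theta\tau\le1$, and $|z|K_n<\alpha_0<\frac12$ on $\D_n$. We verify the hypotheses of Lemma \ref{lem:gevrey} for
\[
\Y:=\cL(H^\rho,L^2),\quad\Lambda:=[-\alpha_0,\alpha_0]\setminus\{0\},\quad f(\alpha):=e^{-t\cH_\alpha},\quad f_n(z):=e^{-t\cH_{z,K_n}},
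\]
with a constant $b$ independent of $t$ and $\rho$.

Both $f$ on $\Lambda$ and $f_1$ on $\D_1$ are bounded by $e^{MT'}$, by $\cH_\alpha\ge-M$ and by \eqref{smooth}, respectively. For $|z|<r$ and $a=\re z$ we have $|a|K_{n+1}\le n+1$, hence
\[
|t|\big(1+m_a(K_{n+1})\big)\le|t|\big(1+K_{n+1}e^{n+1}\big)\le C(n+1)e^n.
\]
Moreover $e^{-\theta\tau K_n/2}=e^{-4n}$. Lemma \ref{lem:smooth} applies with $K=K_n$ and $K'=K_{n+1}$ when $z\in\D_{n+1}$, and also when $z\in(-r,0]$. It yields
\begin{equation}\label{step}
\|f_{n+1}(z)-f_n(z)\|_\Y\le Ce^{-n}\qquad\text{for }z\in\D_{n+1}\cup(-r,0].
\end{equation}

It remains to compare $f$ with $f_n$, and here the two signs are treated differently. Let first $\frac r{n+1}\le\alpha<\frac rn$. Then $(\alpha,\infty)$ is admissible, and
\[
|t|\big(1+m_\alpha(\infty)\big)=|t|\Big(1+\frac1\alpha\Big)\le C(n+1).
\]
So \eqref{compare} with $K=K_n$ and $K'=\infty$ gives $\|f(\alpha)-f_n(\alpha)\|_\Y\le Ce^{-n}$.

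Let now $-r<\alpha\le0$. The operator $W_\alpha$ is bounded on $H^{|\alpha|/2}$. Hence, by dominated convergence in the Fourier variable, $\cH_{\alpha,K}u\to\cH_\alpha u$ in $L^2$ as $K\to\infty$, for every $u\in H^\sigma$. For self-adjoint operators, convergence on a common core implies strong convergence of every bounded continuous function of the operators \cite[Theorems VIII.25 and VIII.20]{RS}. Since all our operators are bounded below by $-M$, we obtain $f_n(\alpha)\to e^{-t\cH_\alpha}$ strongly. Summing \eqref{step} gives $\|e^{-t\cH_\alpha}-f_n(\alpha)\|_\Y\le Ce^{-n}$.

Lemma \ref{lem:gevrey} now provides coefficients $c_k(t)$, with $c_0(t)=e^{-t\cH_0}$, such that
\begin{equation}\label{sector}
\Big\|e^{-t\cH_\alpha}-\sum_{k<N}\alpha^kc_k(t)\Big\|_{H^\rho\to L^2}\le C^{N+1}N!\,\Big(\frac{|\alpha|}{\rho+|t|}\Big)^N\qquad\text{for }t\in\Sigma,\ |\alpha|\le\alpha_0.
\end{equation}
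Asymptotic coefficients are unique, so those obtained for $\rho>0$ are the restrictions of those obtained for $\rho=0$. By \eqref{sector} with $\rho=0$,
\[
c_k(t)=\lim_{\alpha\to0}\alpha^{-k}\Big(e^{-t\cH_\alpha}-\sum_{l<k}\alpha^lc_l(t)\Big)
\]
in norm, locally uniformly in $\Sigma$. By induction, $c_k$ is holomorphic in the interior of $\Sigma$ and commutes with $P$.

We define $U_k(t)$ as the restriction of $c_k(2\kappa t)$ to $L^2(\Omega)$. By Theorem \ref{thm:dec}, $S_\alpha(t)$ is the restriction of $e^{-2\kappa t\cH_\alpha}$. If $t\in(0,T]$ and $|t'-t|<t/2$, then $2\kappa t'\in\Sigma$ and $|2\kappa t'|\ge\kappa t$. Thus \eqref{upper} follows from \eqref{sector} and from Cauchy's estimates on this disc.

We still have to show that $U_k(t)$ is compact. Take $\rho=0$ in the construction above. By \eqref{smooth}, $\|\chi_{\{L>K_n\}}f_n(z)\|\le Ce^{-8n}$ on $\D_n$. By Cauchy's estimates,
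\[
\|\chi_{\{L>K_n\}}f_n^{(k)}(0)\|\le Ck!\,(n/r)^ke^{-8n}\longrightarrow0\qquad\text{as }n\to\infty.
\]
Hence $Pc_k(t)$ is the norm limit of the operators $P\chi_{\{L\le K_n\}}f_n^{(k)}(0)/k!$. These are compact, because $P\chi_{\{L\le K_n\}}$ is a Hilbert--Schmidt operator.

{\it Proof of (ii).} For $\varphi\in X^\sigma\subset\dom A_\alpha$ we have
\[
\langle S_\alpha(t)u,\varphi\rangle=\langle u,\varphi\rangle-2\int_0^t\langle S_\alpha(s)u,A_\alpha\varphi\rangle\ud s.
\]
Since $\rho>0$, the expansion of $S_\alpha(s)u$ given by (i) is uniform in $s\in(0,T]$. Comparing the coefficients of $\alpha^k$ gives \eqref{hier}. By Lemma \ref{lem:reg} we may take for $\varphi$ any eigenfunction of $A_0$. Then \eqref{hier} is a scalar linear equation, which determines $\langle u_k(t),\varphi\rangle$ from $u_0,\dots,u_{k-1}$. The eigenfunctions are complete, so $u_k$ is determined.

{\it Proof of (iii).} Let $\alpha>0$. By \eqref{riesz}, the operator $S_\alpha(t)-e^{-2\kappa t/\alpha}I$ is compact, and so are the $U_k(t)$. Since $L^2(\Omega)$ has infinite dimension,
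\begin{equation}\label{ess}
\|\cE_N(\alpha,t)\|\ge e^{-2\kappa t/\alpha}\qquad\text{for every }N.
\end{equation}
For $\alpha=\alpha_0t/(NT)$ this gives
\[
\alpha^{-N}\|\cE_N(\alpha,t)\|\ge\Big(\frac T{\alpha_0}\,e^{-2\kappa T/\alpha_0}\Big)^N\frac{N^N}{t^N}\,,
\]
which implies \eqref{lower}.

The limit in (iii) equals $\|U_1(t)\|$ by (i). To see that it is positive, let $A_0\phi=\lambda\phi$ with $\|\phi\|=1$. Solving \eqref{hier} with $u=\varphi=\phi$, we find
\[
\langle U_1(t)\phi,\phi\rangle=-2te^{-2\lambda t}\langle\phi,A^{(1)}\phi\rangle.
\]
The symbol of $A^{(1)}$ is $-\frac1{2\kappa}a_0^2-\frac\kappa2(\log\nu)''(0)$. By \eqref{fourier} and Jensen's inequality, $-\langle\phi,A^{(1)}\phi\rangle\ge\frac{\lambda^2}{2\kappa}-C$. This is positive if the eigenvalue $\lambda$ is large enough.
\end{proof}

\begin{remark}\label{rem:exp}
Choose $N=\lfloor t/(eC|\alpha|)\rfloor$ and $j=\rho=0$ in \eqref{upper}. Together with \eqref{ess}, this gives
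\[
e^{-2\kappa t/\alpha}\le\inf_N\|\cE_N(\alpha,t)\|\le eC\,e^{-t/(eC\alpha)}\qquad\text{for }0<\alpha\le\alpha_0,\ 0<t\le T.
\]
The upper bound holds for negative $\alpha$ as well, with $|\alpha|$ in place of $\alpha$.
\end{remark}

\begin{remark}\label{rem:recover}
Let $\alpha_n\to0$ and $u_0^n\to u_0^\infty$ in $L^2(\Omega)$. Set $u^n(t):=S_{\alpha_n}(t)u_0^n$ and $u^\infty(t):=S_0(t)u_0^\infty$. By \eqref{upper} with $N\le1$ and $j\le1$,
\[
\|u^n(t)-u^\infty(t)\|+t\,\|u^n_t(t)-u_t^\infty(t)\|\le C\Big(\|u_0^n-u_0^\infty\|+\frac{|\alpha_n|}t\|u_0^\infty\|\Big)\qquad\text{for }t\in(0,T].
\]
Since $\J^{\alpha_n}(u^n(t))=-\frac12\langle u^n_t(t),u^n(t)\rangle$, the energies converge at every $t>0$, whatever the initial energies are. Now use the identity
\[
\int_0^T\|u_t^n\|^2\ud t=\J^{\alpha_n}(u_0^n)-\J^{\alpha_n}(u^n(T)).
\]
If the initial energies are bounded, it shows that $u^n\rightharpoonup u^\infty$ in $H^1([0,T];L^2(\Omega))$. If in addition they converge to $\J^0(u_0^\infty)$, then the norms converge, and so the convergence is strong. These are the convergence statements of \cite[Theorem 4.4]{DMPS}.
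\end{remark}

\begin{remark}
The other limits considered in \cite{DMPS} are regular perturbations, and can be quantified by elementary means. The map $z\mapsto\cK_z$ is holomorphic in norm for $\re z>0$, so the flows studied there as $\alpha\to d^-$ have convergent expansions in $d-\alpha$. Next, the operators $\alpha\cK_\alpha=\kappa-\alpha A_\alpha$ are uniformly bounded as $\alpha\to0^+$. By the spectral theorem and \eqref{symb},
\[
\|e^{\pm2t\alpha\cK_\alpha}u-e^{\pm2\kappa t}u\|\le C\|\alpha A_\alpha u\|\le C\alpha\|u\|_\sigma\qquad\text{for }t\in[0,T],\ u\in X^\sigma.
\]
By density, the scaled flows converge for every $u\in L^2(\Omega)$ and for both signs. The case of the plus sign was asked about in \cite[Remark 4.3]{DMPS}.
\end{remark}

\subsection{Absence of a rate on general open sets}\label{sub:rough}

The flows $S_\alpha$ are defined by \eqref{energy} on every bounded open set. We show that in this generality even the case $N=1$ of Theorem \ref{thm:flow} fails. The example is a finely perforated set, in the spirit of Cioranescu and Murat \cite{CM}.

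\begin{theorem}\label{thm:norate}
Let $\omega:(0,1)\to(0,\infty)$ satisfy $\omega(\alpha)\to0$ as $\alpha\to0^+$. There exist a bounded open set $\Omega\subset\R^d$ and a sequence $\alpha_n\to0^+$ such that
\[
\lim_{n\to\infty}\frac{\|S_{\alpha_n}(t)-S_0(t)\|}{\omega(\alpha_n)}=+\infty\qquad\text{for every }t>0.
\]
\end{theorem}

\begin{proof}
For a nonempty bounded open set $O$, let $\lambda^\alpha(O)$ be the infimum of $\J^\alpha$ on the unit sphere of $L^2(O)$. For $\alpha=0$ it is attained, by compactness. Since $\J^0(|u|)\le\J^0(u)$, there is a nonnegative minimizer. We need three facts.

(a) Since $\J^\alpha\to\J^0$ pointwise, $\limsup_{\alpha\to0^+}\lambda^\alpha(O)\le\lambda^0(O)$. For fixed $\alpha>0$ the functional $\J^\alpha$ is continuous on $L^2(O)$, so $\lambda^\alpha(O')\to\lambda^\alpha(O)$ when $O'\subset O$ and $|O\setminus O'|\to0$.

(b) If $F\subset O$ is a closed cube, then $\lambda^0(O\setminus F)>\lambda^0(O)$. Otherwise a minimizer $u\ge0$ for $O\setminus F$ would be a minimizer for $O$. Test its Euler--Lagrange equation with a nonzero smooth $\varphi\ge0$ supported in the interior of $F$. The result is $\iint u(x)\varphi(y)|x-y|^{-d}\ud y\ud x=0$, which is impossible.

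(c) Fix $\varepsilon\in(0,1)$. Divide $F$ into $j^d$ equal closed cubes, shrink each of them about its centre by the factor $\varepsilon$, and call $F_j$ the union. Then $|F_j|=\varepsilon^d|F|$, and $\lambda^0(O\setminus F_j)\to\lambda^0(O\setminus F)$ as $j\to\infty$. Indeed, the minimizers $u_j$ for $O\setminus F_j$ have energy at most $\lambda^0(O\setminus F)$, so they are relatively compact in $L^2$. Since $\chi_{F_j}\to\varepsilon^d\chi_F$ weakly$^*$ in $L^\infty$, every limit point $u$ satisfies $\varepsilon^d\int_F|u|^2=\lim\int_{F_j}|u_j|^2=0$. The claim follows by lower semicontinuity.

Let $\Omega_0$ be an open cube. Choose pairwise disjoint closed cubes $F^n\subset\Omega_0$ which avoid a fixed ball in $\Omega_0$ and shrink to a point of $\partial\Omega_0$. Set $\eta_0:=1$. Given $\Omega_{n-1}\supset F^n$ and $\eta_{n-1}$, let
\[
\delta_n:=\lambda^0(\Omega_{n-1}\setminus F^n)-\lambda^0(\Omega_{n-1}),
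\]
which is positive by (b). By (a) we can choose first $\alpha_n\in(0,\frac1n)$ with $n\,\omega(\alpha_n)\le\delta_n$, and then $\eta_n\in(0,\eta_{n-1}/2]$, in such a way that
\[
\lambda^{\alpha_n}(O')\le\lambda^0(\Omega_{n-1})+\frac{\delta_n}4\qquad\text{for all open }O'\subset\Omega_{n-1}\text{ with }|\Omega_{n-1}\setminus O'|\le2\eta_n.
\]
By (c) we can remove from $\Omega_{n-1}$ a closed subset of $F^n$, of measure at most $\eta_n$, and obtain an open set $\Omega_n$ with $\lambda^0(\Omega_n)\ge\lambda^0(\Omega_{n-1})+\delta_n/2$.

The set $\Omega:=\bigcap_n\Omega_n$ is nonempty. It is open, because the cubes $F^n$ form a locally finite family in $\Omega_0$. Since $\Omega\subset\Omega_n$ and $|\Omega_{n-1}\setminus\Omega|\le2\eta_n$,
\[
\lambda^0(\Omega)-\lambda^{\alpha_n}(\Omega)\ge\frac{\delta_n}4\ge\frac n4\,\omega(\alpha_n).
\]
Finally, $\|S_\alpha(t)\|=e^{-2t\lambda^\alpha(\Omega)}$, and therefore
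\[
\|S_{\alpha_n}(t)-S_0(t)\|\ge e^{-2t\lambda^{\alpha_n}(\Omega)}-e^{-2t\lambda^0(\Omega)}\ge\frac t2\,e^{-2t\lambda^0(\Omega)}\,n\,\omega(\alpha_n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen}
H. Chen: On $m$-order logarithmic Laplacians and related properties. arXiv:2307.06198 (2023).

\bibitem{CW}
H. Chen, T. Weth: The Dirichlet problem for the logarithmic Laplacian. {\it Comm. Partial Differ. Equ.} {\bf 44} (2019), 1100--1139.

\bibitem{CM}
D. Cioranescu, F. Murat: A strange term coming from nowhere. In {\it Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, Boston, 1997, 45--93.

\bibitem{CDKNP}
V. Crismale, L. De Luca, A. Kubin, A. Ninno, M. Ponsiglione: The variational approach to $s$-fractional heat flows and the limit cases $s\to0^+$ and $s\to1^-$. {\it J. Funct. Anal.} {\bf 284} (2023), art. n. 109851.

\bibitem{DMPS}
L. De Luca, M. Morini, M. Ponsiglione, E. Spadaro: Parabolic $\alpha$-Riesz flows and limit cases $\alpha\to0^+$, $\alpha\to d^-$. arXiv:2306.09795 (2023).

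\bibitem{FJW}
P.A. Feulefack, S. Jarohs, T. Weth: Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian. {\it J. Fourier Anal. Appl.} {\bf 28} (2022), art. n. 18.

\bibitem{FT}
C. Foias, R. Temam: Gevrey class regularity for the solutions of the Navier--Stokes equations. {\it J. Funct. Anal.} {\bf 87} (1989), 359--369.

\bibitem{HP}
W. Hunziker, C.-A. Pillet: Degenerate asymptotic perturbation theory. {\it Comm. Math. Phys.} {\bf 90} (1983), 219--233.

\bibitem{JSW}
S. Jarohs, A. Salda\~na, T. Weth: A new look at the fractional Poisson problem via the logarithmic Laplacian. {\it J. Funct. Anal.} {\bf 279} (2020), art. n. 108732.

\bibitem{Mat}
K. Matthies: Time-averaging under fast periodic forcing of parabolic partial differential equations: exponential estimates. {\it J. Differ. Equ.} {\bf 174} (2001), 133--180.

\bibitem{RS}
M. Reed, B. Simon: {\it Methods of Modern Mathematical Physics I: Functional Analysis.} Revised edition, Academic Press, New York, 1980.

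\bibitem{Sok}
A.D. Sokal: An improvement of Watson's theorem on Borel summability. {\it J. Math. Phys.} {\bf 21} (1980), 261--263.

\bibitem{Str}
R.S. Strichartz: Multipliers on fractional Sobolev spaces. {\it J. Math. Mech.} {\bf 16} (1967), 1031--1060.

\bibitem{Tri}
H. Triebel: Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers. {\it Rev. Mat. Complut.} {\bf 15} (2002), 475--524.

\end{thebibliography}
\end{document}
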